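\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\msb}{\operatorname{msb}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{Short Proofs for Nonlinear Repair of Reed--Solomon Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Con and Tamo discovered that Reed--Solomon (RS) codes over large prime fields can be repaired with a bandwidth that exceeds the cut-set bound by only an additive constant. Their main theorem establishes this for almost all codes of dimension two, for every failed node and every set of helpers. We prove that theorem in a few lines, by a union bound over the error at the failed node. We also give a short proof for their explicit construction in higher dimension. The analysis of least common multiples is replaced by one application of Lagrange interpolation, from which the lost symbol is read digit by digit. As a byproduct, the same interpolation identity gives asymptotically MSR RS codes over prime fields in every dimension, whose existence Con and Tamo left open.
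\end{abstract}

\section{Introduction}
In a distributed storage system, a file is encoded by an erasure code and each code symbol is placed on its own node. When a node is lost, its replacement must rebuild the missing symbol from messages sent by other nodes. The \emph{repair problem} of Dimakis et al.\ \cite{DGWWR} asks how short these messages can be. This paper gives simple proofs of the basic results on this problem for RS codes over prime fields.

\subsection{The setup and earlier results}
Let $p$ be a prime. The $[n,k]_p$ \emph{RS code} with distinct evaluation points $\omega_1,\dots,\omega_n\in\Fp$ consists of the vectors $(f(\omega_1),\dots,f(\omega_n))$, where $f\in\Fp[x]$ has degree less than $k$. In a \emph{repair scheme}, each of $d$ helper nodes sends a function of its own symbol, and together the messages determine the symbol of the failed node. The functions may depend on the failed node and on the helper set. The \emph{bandwidth} is the total number of bits sent.

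Throughout, $k\le d<n$ are fixed, logarithms are binary, and
\[
m=d-k+1 .
\]
The \emph{cut-set bound} \cite{DGWWR} states that the bandwidth is at least $\frac dm\log p$.

\begin{defi}[\cite{CT}]
Codes over $\Fp$, with $p\to\infty$, are \emph{asymptotically $[n,k,d]$ MSR} (minimum storage regenerating) if each node can be repaired from each set of $d$ other nodes with bandwidth $(\frac dm+o(1))\log p$.
\end{defi}

As in \cite{CT}, a \emph{fraction} of all RS codes refers to a uniformly random choice of $n$ distinct evaluation points.

Over extension fields, Guruswami and Wootters \cite{GW} described all linear repair schemes of RS codes by means of dual codewords. Tamo, Ye, and Barg \cite{TYB} then built RS codes that meet the cut-set bound exactly.

\subsection{Nonlinear repair over prime fields}
A linear message over $\Fp$ reveals all of a symbol or none of it, so any saving requires nonlinear messages. Con and Tamo \cite{CT} let each helper name the arithmetic progression that contains its symbol, and they obtained two achievability theorems.

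Their main theorem \cite[Theorem 3.3]{CT} says that, for large $p$, a $1-\varepsilon$ fraction of the $[n,2]_p$ RS codes are asymptotically MSR, with bandwidth $\frac{d}{d-1}\log p+O_{n,\varepsilon}(1)$. The proof attaches an auxiliary polynomial to each bad evaluation set, encodes the set in five steps, and shows that the encoding can be inverted. Their second theorem \cite[Theorem 4.3]{CT} gives, for $k<d\le n/2$, an explicit code in which each half of the nodes repairs the other half. Its proof combines an interpolating polynomial, a sumset computation, and a lower bound on least common multiples.

Later, Con, Shutty, Tamo, and Wootters \cite{CSTW} used exponential sums to repair long codes with a constant number of bits per helper. Sun \cite{Sun} showed that $[4,2]$ codes with harmonic cross-ratio admit no saving at all, so the main theorem cannot hold for every code. We know of no proofs of the two theorems above other than the original ones.

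\subsection{Our contribution}
\begin{enumerate}
\item We prove the main theorem of \cite{CT} at full strength (Theorem~\ref{thm:main}). The whole proof consists of Observation~\ref{obs} and the two paragraphs that follow the theorem, and it cites nothing. It works for every prime $p\ge\max\{n,5\}$. It also lowers the dependence on $\varepsilon$ from $\log(1/\varepsilon)$ to $\frac1{d-1}\log(1/\varepsilon)$ bits per helper.
\item We prove the theorem on the explicit code without any divisibility argument (Theorem~\ref{thm:explicit}), and we obtain an explicit decoder.
\item As a byproduct, we show that asymptotically MSR RS codes over prime fields exist for all $k<d<n$ (Theorem~\ref{thm:all}). This settles the existence question in the first open problem of \cite{CT}. The first two items do not depend on this one.
\end{enumerate}

Several ingredients are borrowed. The idea of sending the leading bits of a scaled symbol is from \cite{CT}, as are the multipliers in Section~\ref{sec:main} and the code in Section~\ref{sec:explicit}. Scaling and rounding also underlie the leakage attacks of Boudgoust and Simkin \cite{BS}. The expansion of $f(x)/(x-\delta)$ in Section~\ref{sec:main} appears in \cite{CSTW}, where it is fed into an exponential sum. Our union bound is the one familiar from uniqueness in the hidden number problem of Boneh and Venkatesan \cite{BV}. Finally, identity \eqref{eq:lagrange} is the family of parity checks used in \cite{GW,TYB}, with leading bits now playing the role of traces. The sources for Section~\ref{sec:all} are given there.

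\subsection{Organization of the paper}
Section~\ref{sec:framework} describes the messages. Section~\ref{sec:main} proves the main theorem, and Section~\ref{sec:explicit} treats the explicit code. Section~\ref{sec:all} contains the extension to every dimension, and Section~\ref{sec:end} lists open problems.

\section{A framework for node repair}\label{sec:framework}
When discussing a single repair, we write $\delta$ for the evaluation point of the failed node and $\alpha_1,\dots,\alpha_d$ for those of the helpers. Represent $x\in\Fp$ by an integer in $\{0,\dots,p-1\}$, and put
\[
\msb_b(x)=\lfloor 2^b x/p\rfloor,\qquad \|x\|=\text{the distance from $x/p$ to the nearest integer}.
\]
Thus $\msb_b(x)$ consists of the first $b$ binary digits of $x/p$. We call $\|x\|$ the \emph{norm} of $x$. It satisfies $\|x\pm y\|\le\|x\|+\|y\|$.

In all the schemes below, helper $i$ sends $\msb_b(\lambda f(\alpha_i))$ for each $\lambda$ in a set $\Lambda_i\subseteq\Fp$ that does not depend on $f$. The scheme \emph{fails} if these messages do not always determine $f(\delta)$. The following is the repair criterion of \cite[Section 2]{CT} in this notation.

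\begin{obs}\label{obs}
If the scheme fails, then some polynomial $f$ of degree less than $k$ has $f(\delta)\ne0$ and $\|\lambda f(\alpha_i)\|<2^{-b}$ for all $i$ and all $\lambda\in\Lambda_i$.
\end{obs}
\begin{proof}
Take the difference of two polynomials that produce the same messages but disagree at $\delta$, and note that $\msb_b(x)=\msb_b(x')$ implies $\|x-x'\|<2^{-b}$.
\end{proof}

\section{Almost all $[n,2]_p$ RS codes are asymptotically MSR}\label{sec:main}
We now prove the main theorem. The point is that a wrong value for the lost symbol can survive only by forcing $d$ random field elements to lie close together.

\begin{thm}\label{thm:main}
Let $0<\varepsilon<1$ and $2\le d<n$, and let $p\ge\max\{n,5\}$ be a prime. In at least a $1-\varepsilon$ fraction of the $[n,2]_p$ RS codes, each node can be repaired from any $d$ other nodes, each of which sends
\[
b=\left\lceil\frac{\log(n^{d+1}p/\varepsilon)}{d-1}\right\rceil+3
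\]
bits. In particular, the bandwidth is $\frac d{d-1}\log p+O_{n,\varepsilon}(1)$.
\end{thm}

\begin{proof}
Choose the evaluation points at random, and fix the positions of the failed node and of the helpers. Write $f(x)=u+v(x-\delta)$, so that $u$ is the lost symbol. Helper $i$ sends $\msb_b(y_i)$, where
\[
y_i=\frac{f(\alpha_i)}{\alpha_i-\delta}=\frac{u}{\alpha_i-\delta}+v .
\]
The slope $v$ cancels in $y_i-y_1$. Hence, by Observation~\ref{obs}, the scheme fails only if some $u\neq0$ satisfies
\begin{equation}\label{eq:close}
\left\|\frac u{\alpha_i-\delta}-\frac u{\alpha_1-\delta}\right\|<2^{1-b}\qquad\text{for } i=2,\dots,d .
\end{equation}

Fix $u\ne0$ and condition on $\delta$ and $\alpha_1$. The map $x\mapsto u/(x-\delta)$ is injective, and fewer than $2^{2-b}p$ nonzero elements have norm below $2^{1-b}$. So at most a $2^{3-b}$ fraction of the $p-2\ge p/2$ remaining points can serve as $\alpha_i$ in \eqref{eq:close}. Since $\alpha_2,\dots,\alpha_d$ are drawn from these points without replacement, \eqref{eq:close} has probability at most $2^{(3-b)(d-1)}$. There are fewer than $p$ choices of $u$, and at most $n^{d+1}$ choices of the failed node and the helpers. Therefore some repair fails with probability at most
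\[
n^{d+1}\,p\,2^{(3-b)(d-1)}\le\varepsilon .\qedhere
\]
\end{proof}

Taking $\varepsilon=1/\log p$ shows that a $1-o(1)$ fraction of the codes are asymptotically MSR.

Both this proof and the original one are first-moment arguments. The difference is in what is enumerated. In \cite{CT} one describes a bad evaluation set and must then reconstruct it from the description. Here we enumerate only the error $u$, after which \eqref{eq:close} is a separate condition on each helper. This removes the auxiliary polynomial, the encoder, and the decoder.

\section{An explicit construction with $k<d\le n/2$}\label{sec:explicit}
For general $k$ we use the scaling that occurs in Lagrange's formula. Let $P(x)=\prod_{i=1}^d(x-\alpha_i)$, and in this section and the next put
\[
y_i=\frac{f(\alpha_i)}{(\delta-\alpha_i)P'(\alpha_i)},\qquad u=\frac{f(\delta)}{P(\delta)} .
\]
For $0\le j<m$ the polynomial $x^jf(x)$ has degree less than $d$. Interpolating it at $\alpha_1,\dots,\alpha_d$, evaluating at $\delta$, and dividing by $P(\delta)$ gives
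\begin{equation}\label{eq:lagrange}
\delta^j u=\sum_{i=1}^d\alpha_i^{\,j}\,y_i\qquad(0\le j<m).
\end{equation}
If the $\alpha_i$ are small integers, then approximations to the $y_i$ give approximations to $u,\delta u,\dots,\delta^{m-1}u$. When $\delta\approx p^{1/m}$, these reveal the $m$ leading digits of $u/p$ in base $\delta$. The next theorem, which is \cite[Theorem 4.3]{CT}, makes this precise.

\begin{thm}\label{thm:explicit}
Let $k<d\le n/2$ with $n$ even, let $p$ be a sufficiently large prime, and let $r=\lfloor p^{1/m}\rfloor$. Consider the $[n,k]_p$ RS code whose evaluation points form the two halves $\{1,\dots,n/2\}$ and $\{r+1,\dots,r+n/2\}$. Each node can be repaired from any $d$ nodes of the opposite half with bandwidth $\frac dm\log p+O_n(1)$.
\end{thm}

\begin{proof}
For large $p$ the points are distinct and $r^m\ge p/2$. After a change of variable $x\mapsto\pm x+c$, we may assume that $\delta=r$ and that the $\alpha_i$ are integers with $|\alpha_i|<n$. Helper $i$ sends $\msb_b(y_i)$, where $b=\lceil\log(2dn^{m-1}r)\rceil=\frac1m\log p+O_n(1)$.

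If the scheme fails, then Observation~\ref{obs} and \eqref{eq:lagrange} give $u\ne0$ with
\[
\|r^ju\|<dn^{m-1}2^{-b}\le\frac1{2r}\qquad(0\le j<m).
\]
Multiplying an element of norm below $1/(2r)$ by $r$ multiplies its norm by exactly $r$. Therefore $r^m\|u\|=r\|r^{m-1}u\|<1/2$. This is impossible, since $\|u\|\ge1/p$ and $r^m\ge p/2$.
\end{proof}

With one more bit per helper, the argument becomes a decoder. By \eqref{eq:lagrange}, the messages give points $\theta_j\in\mathbb R/\mathbb Z$ at distance less than $1/(4r)$ from $r^ju/p$. Start with the estimate $\theta_{m-1}$. For $j=m-2,\dots,0$, replace the current estimate by the one of its $r$ preimages under multiplication by $r$ that is nearest to $\theta_j$. The preimages are $1/r$ apart, so the right one is chosen, and each step divides the error by $r$. The final error is less than $1/(4r^m)\le1/(2p)$, and rounding recovers $u$.

\section{Asymptotically MSR RS codes of every dimension}\label{sec:all}
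Identity \eqref{eq:lagrange} remains useful when the $\alpha_i$ are not small, provided that each helper sends the leading bits of several multiples of $y_i$. We take the multipliers to be monomials in the evaluation points. This device comes from asymptotic interference alignment \cite{CJMRS} and its real version \cite{MOMK}. Part (b) below adapts the construction of \cite{TYB}, with a number field in place of a finite extension field.

\begin{thm}\label{thm:all}
Let $k<d<n$.
\begin{enumerate}
\item[(a)] As $p\to\infty$, a $1-o(1)$ fraction of the $[n,k]_p$ RS codes are asymptotically $[n,k,d]$ MSR.
\item[(b)] For every sufficiently large prime $p$, there is an $[n,k]_p$ RS code in which each node can be repaired from any $d$ others with bandwidth $\frac dm\log p+O_n(1)$.
\end{enumerate}
\end{thm}

We first need a substitute for the expansion in base $r$. Call a list $w_1,\dots,w_N\in\Fp$ \emph{$H$-independent} if $\sum_\nu z_\nu w_\nu\ne0$ for every nonzero $z\in\mathbb Z^N$ with all $|z_\nu|<H$.

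\begin{lemma}\label{lem:box}
Let $0<c\le1$ and $H=\lfloor cp^{1/N}\rfloor\ge2$. If $w_1,\dots,w_N$ is $H$-independent, then every $u\ne0$ satisfies $\max_\nu\|w_\nu u\|\ge c'p^{-1/N}$, where $c'=(c/2)^{N-1}/(2N)$.
\end{lemma}
\begin{proof}
The $H^N$ elements $\sum_\nu z_\nu w_\nu u$ with $0\le z_\nu<H$ are distinct, so one of them has norm at least $(H^N-1)/(2p)$. That norm is at most $N(H-1)\max_\nu\|w_\nu u\|$. Hence the maximum is at least $H^{N-1}/(2Np)$, and it remains to use $H\ge cp^{1/N}/2$.
\end{proof}

For part (b) we also use a theorem of Besicovitch \cite{Bes}. Let $a_\nu=q_\nu b_\nu$, where the $q_\nu$ are distinct primes and the $b_\nu$ are positive integers divisible by none of them. Then the monomials in the positive real roots $a_\nu^{1/m}$ with all exponents less than $m$ are linearly independent over $\mathbb Q$.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Fix a failed node and a set of helpers. Let $\cM_L$ be the list of the $L^d$ monomials in $\alpha_1,\dots,\alpha_d$ with all exponents less than $L$. Let $W_L$ be the list of the $N=mL^d$ products $\delta^jM$ with $0\le j<m$ and $M\in\cM_L$. Let $c,c',H$ be as in Lemma~\ref{lem:box}, with $c$ chosen below and $p$ large. By \eqref{eq:lagrange},
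\begin{equation}\label{eq:mono}
\delta^jM\,u=\sum_{i=1}^d(\alpha_i^{\,j}M)\,y_i .
\end{equation}

(a) Fix $L$. Helper $i$ sends $\msb_b(M'y_i)$ for all $M'\in\cM_{L+m}$, where $b=\lceil\log(dp^{1/N}/c')\rceil$. If the scheme fails, then Observation~\ref{obs} and \eqref{eq:mono} give $u\ne0$ with $\|wu\|<c'p^{-1/N}$ for all $w\in W_L$. By Lemma~\ref{lem:box}, the scheme therefore succeeds whenever $W_L$ is $H$-independent.

For a nonzero $z$ with all $|z_\nu|<H$, the sum $\sum_\nu z_\nu w_\nu$ is a nonzero polynomial over $\Fp$ of degree less than $dL$ in $\delta,\alpha_1,\dots,\alpha_d$. By the Schwartz--Zippel lemma it has at most $dLp^d$ zeros, so it vanishes at random distinct points with probability at most $2dL/p$. Hence independence fails for some choice of failed node and helpers with probability at most
\[
n^{d+1}(2H)^N\cdot 2dL/p\le 2dL\,n^{d+1}(2c)^N .
\]
Choose $c$, depending only on $n,k,d,L$, so that this is at most $1/L$. Each helper sends $(L+m)^db=(1+m/L)^d\frac1m\log p+O_{n,L}(1)$ bits. Letting $L$ tend to infinity slowly enough with $p$ proves (a).

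(b) Split the first $n(m+1)$ primes into $n$ groups of size $m+1$. The $m$th powers have index at most $m$ in $\Fp^*$, so the $\nu$th group contains two primes $q_\nu,q_\nu'$ in the same coset. Then $a_\nu=q_\nu(q_\nu')^{m-1}$ is an $m$th power modulo $p$, and we let $\omega_\nu\in\Fp$ be an $m$th root of it. The integers $a_\nu$ are distinct and are bounded by some $A=O_n(1)$, so the $\omega_\nu$ are distinct for large $p$. These are the evaluation points.

Take $L=m$, so that $N=m^{d+1}$. Helper $i$ sends $\msb_b(M'y_i)$ for all $M'\in\cM_m$, where $b=\lceil\log(dAp^{1/N}/c')\rceil$. This amounts to $m^db=\frac1m\log p+O_n(1)$ bits, as $c$ will depend only on $n$. Each coefficient $\alpha_i^{\,j}M$ in \eqref{eq:mono} is a member of $\cM_m$ multiplied by a positive integer not exceeding $A$. So, as in (a), it suffices to show that $W_m$ is $H$-independent.

Let $R\subset\mathbb R$ be the ring generated by the $d+1$ roots $a_\nu^{1/m}$ that belong to the failed node and the helpers. By Besicovitch's theorem, the $N$ monomials in these roots with exponents less than $m$ form a $\mathbb Z$-basis of $R$. Consequently $a_\nu^{1/m}\mapsto\omega_\nu$ defines a ring homomorphism $R\to\Fp$, which carries this basis to $W_m$. Suppose that a nonzero $\zeta\in R$ with coordinates of absolute value less than $H$ lies in the kernel. Multiplication by $\zeta$ is injective on $R$ and is given by an integer matrix with entries $O_n(H)$. Its determinant shows that $\zeta R$ has index $O_n(H^N)=O_n(c^Np)$ in $R$, which is less than $p$ if $c$ is small enough. But $\zeta R$ lies in the kernel, which has index $p$. This contradiction proves (b).
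\end{proof}

\section{Concluding remarks and open problems}\label{sec:end}
All of the schemes above work in the same way. Combinations of the helpers' messages with small integer coefficients approximate several multiples of the lost symbol, and no nonzero element has all of these multiples small. Two questions remain.
\begin{enumerate}
\item For $k\ge3$, can a $1-\varepsilon$ fraction of all RS codes be repaired within $O_{n,\varepsilon}(1)$ bits of the cut-set bound? Theorem~\ref{thm:all} gives an additive constant only for special codes, and $o(\log p)$ for almost all codes.
\item Theorem~\ref{thm:main} saves bandwidth already when $p$ is polynomial in $n$ for fixed $d\geq 3$, whereas the schemes of Theorem~\ref{thm:all} use a number of multipliers exponential in $d$. How large must $p$ be for near-optimal repair in higher dimension?
\end{enumerate}

\end{document}
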